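\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\ent}{Ent}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\nuln}{\nu_\Lambda^N}

\begin{document}

\title{Logarithmic Sobolev Inequality for Zero--Range Dynamics:\\
a short proof of uniformity in the number of particles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Dai Pra and Posta that the logarithmic Sobolev constant of a zero-range process in a fixed box is bounded uniformly in the number of particles. The proof is a direct comparison with independent random walks. Its only external ingredients are tensorization and Rothaus' inequality.
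\end{abstract}

\section{Introduction}

In a zero-range process, $N$ particles move on a finite set $\Lambda\subset\Z^d$, and a site holding $k$ particles sends one of them to each of its neighbors at rate $c(k)$. The process is reversible for a probability measure $\nuln$ on the configurations with $N$ particles; we write $\EE_{\nuln}$ for its Dirichlet form. The choice $c(k)=k$ gives independent random walks. It is natural to ask whether other rates of linear growth lead to equilibrium equally fast, however large $N$ is.

Let $\Lambda$ be a box of side $L$, and let $c(\cdot)$ be Lipschitz and increasing on large scales (Conditions (LG) and (M) below). Landim, Sethuraman and Varadhan \cite{LSV} proved that the inverse spectral gap is at most of order $L^2$, uniformly in $N$. Dai Pra and Posta obtained the same bound for the best constant $s(L,N)$ in the logarithmic Sobolev inequality
\[
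\ent_{\nuln}(f)\leq s(L,N)\,\EE_{\nuln}(\sqrt f,\sqrt f).
\]
Their work is divided between two papers. The first one \cite{DP1} shows that
\begin{equation}\label{rough}
\sup_{N\geq1}s(L,N)<+\infty\qquad\text{for every }L,
\end{equation}
and the second one \cite{DP2} starts from \eqref{rough} to derive the $L^2$ growth. The proof of \eqref{rough} in \cite{DP1} is an induction on the volume. It requires a logarithmic Sobolev inequality for the number of particles in half of the box, local limit theorems, Gaussian estimates on $\nuln$, covariance bounds based on a monotone coupling, and the spectral gap of \cite{LSV}. Jankowski \cite{Ja} extended this scheme to site-dependent rates. Other methods are available on the complete graph for the modified logarithmic Sobolev inequality \cite{CP,HS}, which is a weaker inequality.

The purpose of this paper is to prove \eqref{rough}, under the same assumptions, with none of these tools. We compare the process with independent walks, whose equilibrium is a multinomial measure $\mu$. A bounded perturbation argument is not possible, since the ratio $\nuln/\mu$ is in general not bounded above and below uniformly in $N$. However, after the change of unknown $\psi=f\sqrt{\nuln}$, the Dirichlet form splits into a kinetic and a potential term. The kinetic term is comparable to that of independent walks. The potential controls
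\[
W(\eta)=\sum_{\text{bonds }\{x,y\}}\left(\sqrt{\eta_x}-\sqrt{\eta_y}\right)^2,
\]
where $\eta_x$ is the number of particles at $x$, and $W$ in turn controls $\log(\mu/\nuln)$. This transfers the logarithmic Sobolev inequality from $\mu$ to $\nuln$, up to a defect that is easily removed. The argument works at fixed volume and does not give the $L^2$ growth.

The general strategy comes from the theory of diffusions. Passing to a Schr\"odinger operator and dominating the logarithm of the ground state by the potential is the idea of Rosen's lemma \cite{Ro,DS}; see \cite{Cat,Gr} for its use in perturbation problems. Our proof of the Poincar\'e inequality follows the pattern of Bakry, Barthe, Cattiaux and Guillin \cite{BBCG}, who combine a confinement estimate with a local inequality. Removing a defect by Rothaus' inequality is standard. It is done in \cite{DP1} and, after a comparison with a product measure, in recent work on Coulomb gases (see \cite{GLNW} and its references). What we add is the observation that (LG) and (M) give exactly the estimates this strategy needs, uniformly in $N$ and one bond at a time.

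Section 2 contains the notations and the statement. In Section 3 the theorem is deduced from three propositions, which are proved in Sections 4, 5 and 6.

\section{Notations and Main result}

Given a probability $\nu$ on a finite set, $\nu[f]$ is the mean of $f$, $\nu[f,f]$ is its variance and, for $f\geq0$, $\ent_\nu(f):=\nu[f\log f]-\nu[f]\log\nu[f]$.

Let $\Lambda=[0,L]^d\cap\Z^d$, $\N=\{0,1,2,\dots\}$ and $\Omega^N:=\{\eta\in\N^\Lambda:\sum_x\eta_x=N\}$. We write $x\sim y$ for nearest neighbors, $\delta^x$ for the configuration made of a single particle at $x$, and $\partial_{xy}f(\eta):=f(\eta-\delta^x+\delta^y)-f(\eta)$. The rate function $c:\N\to[0,+\infty)$ satisfies $c(0)=0$ and $\kappa:=\inf_{k\geq1}c(k)>0$. The canonical measure on $\Omega^N$ is
\[
\nuln(\eta):=\frac1{Z_\Lambda^N}\prod_{x\in\Lambda}\frac1{c(\eta_x)!},\qquad c(k)!:=c(1)\cdots c(k),\quad c(0)!:=1,
\]
and the Dirichlet form is
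\begin{equation}\label{dir}
\EE_{\nuln}(f,f):=\frac12\sum_{x\in\Lambda}\sum_{y\sim x}\nuln\left[c(\eta_x)(\partial_{xy}f)^2\right].
\end{equation}
Detailed balance reads
\begin{equation}\label{db}
c(\zeta_x+1)\,\nuln(\zeta+\delta^x)=c(\zeta_y+1)\,\nuln(\zeta+\delta^y),\qquad\zeta\in\Omega^{N-1},\quad x,y\in\Lambda.
\end{equation}
Our assumptions are those of \cite{LSV,DP1}.

\begin{condition}[LG]
$a_1:=\sup_{k\in\N}|c(k+1)-c(k)|$ is finite.
\end{condition}

\begin{condition}[M]
For some integer $k_0\geq1$ and some $a_2>0$, we have $c(k)-c(j)\geq a_2$ whenever $k\geq j+k_0$.
\end{condition}

\begin{theorem}\label{main}
Under (LG) and (M) there is a finite constant $C(L)$, depending only on $L$, $d$ and the parameters $a_1,a_2,k_0,\kappa$ of the rates, such that
\[
\ent_{\nuln}(f)\leq C(L)\,\EE_{\nuln}(\sqrt f,\sqrt f)
\]
for all $L\geq2$, all $N\geq1$ and all positive functions $f$ on $\Omega^N$.
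\end{theorem}

\begin{remark}
The dependence on $\kappa$ and $k_0$ is left implicit in \cite{DP1}, and it cannot be avoided. The rates $c(1)=\kappa\leq1$, $c(k)=k-1$ for $k\geq2$ have $a_1=a_2=1$ and $k_0=2$, while for $N=1$ the best constant is proportional to $1/\kappa$. The rates $c(k)=\lceil k/k_0\rceil$ have $a_1=a_2=\kappa=1$, while for $N=k_0$ the test function $\eta_x$ shows that the inverse spectral gap is at least of order $k_0^2$.
\end{remark}

If $|k-j|\geq k_0$, the interval between $j$ and $k$ can be cut into $\lfloor|k-j|/k_0\rfloor$ pieces of length at least $k_0$. Thus (M) gives
\begin{equation}\label{sep}
|c(k)-c(j)|\geq a_2\left\lfloor|k-j|/k_0\right\rfloor,\qquad j,k\in\N.
\end{equation}
Taking $j=0$, and using (LG) and $\kappa>0$, we get
\begin{equation}\label{lin}
A^{-1}k\leq c(k)\leq Ak,\qquad A:=\max\{1,\,a_1,\,k_0/\kappa,\,2k_0/a_2\}.
\end{equation}

We use two textbook facts (see \cite{ABC}, Chapters 1, 3 and 4).
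\begin{itemize}
\item \emph{Tensorization.} If $P=P_1\otimes\dots\otimes P_r$, then $\ent_P(F)\leq\sum_iP[\ent_{P_i}(F)]$ for $F\geq0$, and $P[F,F]\leq\sum_iP\big[P_i[F,F]\big]$ for real $F$. Here $P_i$ acts on the $i$-th variable only.
\item \emph{Rothaus' inequality} (\cite{Rot}; \cite[Lemma 4.3.8]{ABC}). For every probability $\nu$ and every real $f$,
\begin{equation}\label{rothaus}
\ent_\nu(f^2)\leq\ent_\nu\left((f-\nu[f])^2\right)+2\nu[f,f].
\end{equation}
\end{itemize}
We also note that, if $\pi$ is the uniform measure on $\{1,\dots,\ell\}$, then by the Cauchy--Schwarz inequality
\begin{equation}\label{interval}
\pi[h,h]\leq\max_{i,j}(h(i)-h(j))^2\leq\ell\sum_{i=1}^{\ell-1}(h(i+1)-h(i))^2 .
\end{equation}

\section{Outline of the proof}

Set $n:=|\Lambda|$, $\rho:=N/n$ and $\nu:=\nuln$. From now on $C$ and $\epsilon$ are positive constants that may change from line to line. They depend only on $n,a_1,a_2,k_0,\kappa$, and never on $N$. We prove that $\ent_\nu(f^2)\leq C\,\EE_\nu(f,f)$ for every $f:\Omega^N\to\R$.

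\subsection{Step 1: reduction to a segment}

The sites of a box can be listed so that consecutive ones are nearest neighbors: by induction on $d$, run through the successive layers alternately forwards and backwards. Erasing all other bonds decreases the Dirichlet form and does not change $\nu$. So we may assume that $\Lambda=\{1,\dots,n\}$. Define
\[
W(\eta):=\sum_{x=1}^{n-1}\left(\sqrt{\eta_x}-\sqrt{\eta_{x+1}}\right)^2 .
\]
For all $x,y\in\Lambda$ we have $|\sqrt{\eta_x}-\sqrt{\eta_y}|\leq\sqrt{nW(\eta)}$ and $\sqrt{\eta_x}+\sqrt{\eta_y}\leq2\sqrt N$. Multiplying these bounds and averaging over $y$, we obtain
\begin{equation}\label{dev}
|\eta_x-\rho|\leq2\sqrt{nNW(\eta)} .
\end{equation}

\subsection{Step 2: independent particles}

Let $\mu$ and $\EE_\mu$ be the canonical measure and the Dirichlet form for the rate function $\id(k):=k$. Then $\mu$ is the law of the occupation numbers of $N$ independent points with the uniform distribution $\pi$ on $\Lambda$. Since $h^2\leq n\,\pi[h^2]$, every $h:\Lambda\to\R$ satisfies $\ent_\pi(h^2)\leq\pi[h^2]\log n$. Together with \eqref{rothaus} and \eqref{interval}, this gives
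\[
\ent_\pi(h^2)\leq(2+\log n)\,\pi[h,h]\leq C\sum_{x\in\Lambda}\pi(x)\,\frac12\sum_{y\sim x}(h(y)-h(x))^2 .
\]
We tensorize this inequality over the $N$ points and apply it to a function $g$ of the occupation numbers. Each of the $\eta_x$ points located at $x$ contributes $\frac12\sum_{y\sim x}(\partial_{xy}g)^2$, so that
\begin{equation}\label{free}
\ent_\mu(g^2)\leq C\,\EE_\mu(g,g).
\end{equation}

\subsection{Step 3: comparison with independent particles}

The next two propositions are the core of the proof. The first compares the Dirichlet forms and the second compares the measures.

\begin{proposition}\label{forms}
There is a constant $C_1\geq1$, depending only on $n,a_1,a_2,k_0,\kappa$, such that for every $f:\Omega^N\to\R$ the function $g:=f\sqrt{\nu/\mu}$ satisfies
\begin{equation}\label{key}
\EE_\mu(g,g)+\nu[f^2W]\leq C_1\left(\EE_\nu(f,f)+\nu[f^2]\right).
\end{equation}
\end{proposition}

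\begin{proposition}\label{density}
For every $\eta\in\Omega^N$,
\[
\log\frac{\mu(\eta)}{\nu(\eta)}\leq C\,(1+W(\eta)).
\]
\end{proposition}

With $g$ as above we have $g^2\mu=f^2\nu$, and therefore
\[
\ent_\nu(f^2)=\ent_\mu(g^2)+\nu\left[f^2\log\frac\mu\nu\right].
\]
By \eqref{free} and Proposition \ref{density}, the right-hand side is at most $C\EE_\mu(g,g)+C\nu[f^2(1+W)]$. Proposition \ref{forms} then yields the defective inequality
\begin{equation}\label{defective}
\ent_\nu(f^2)\leq C\left(\EE_\nu(f,f)+\nu[f^2]\right).
\end{equation}

\subsection{Step 4: removing the defect}

\begin{proposition}\label{poincare}
For every $f:\Omega^N\to\R$ we have $\nu[f,f]\leq C\,\EE_\nu(f,f)$.
\end{proposition}

This is a fixed-volume form of the theorem of \cite{LSV}. We do not rely on that theorem, because the proposition follows quickly from \eqref{key}.

Now apply \eqref{defective} to $f-\nu[f]$. By \eqref{rothaus} and Proposition \ref{poincare},
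\[
\ent_\nu(f^2)\leq C\,\EE_\nu(f,f)+(C+2)\,\nu[f,f]\leq C'\,\EE_\nu(f,f),
\]
with $C'$ independent of $N$. This proves Theorem \ref{main}.

\section{Comparison of the Dirichlet forms: proof of Proposition~\ref{forms}}

For $\psi:\Omega^N\to\R$ and $j,k\in\N$, define
\begin{align*}
K_c(\psi)&:=\sum_{x=1}^{n-1}\ \sum_{\zeta\in\Omega^{N-1}}\sqrt{c(\zeta_x+1)\,c(\zeta_{x+1}+1)}\,\left(\psi(\zeta+\delta^x)-\psi(\zeta+\delta^{x+1})\right)^2,\\
v_c(j,k)&:=c(j)+c(k)-\sqrt{c(j)\,c(k+1)}-\sqrt{c(k)\,c(j+1)} .
\end{align*}

\begin{lemma}\label{ground}
If $\psi=f\sqrt\nu$, then
\[
\EE_\nu(f,f)=K_c(\psi)+\sum_{\eta\in\Omega^N}\psi(\eta)^2\sum_{x=1}^{n-1}v_c(\eta_x,\eta_{x+1}).
\]
\end{lemma}

\begin{proof}
Fix a bond $\{x,y\}$, with $y=x+1$. For $\zeta\in\Omega^{N-1}$ put
\[
\alpha=\sqrt{c(\zeta_x+1)},\quad\beta=\sqrt{c(\zeta_y+1)},\quad s=\psi(\zeta+\delta^x),\quad t=\psi(\zeta+\delta^y).
\]
By \eqref{db}, the two jumps between $\zeta+\delta^x$ and $\zeta+\delta^y$ together contribute to \eqref{dir} the amount
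\[
(\alpha s-\beta t)^2=\alpha\beta(s-t)^2+(\alpha^2-\alpha\beta)s^2+(\beta^2-\alpha\beta)t^2 .
\]
The first term is the summand of $K_c(\psi)$. In terms of $\eta=\zeta+\delta^x$, the second one equals
$\big(c(\eta_x)-\sqrt{c(\eta_x)c(\eta_y+1)}\big)\psi(\eta)^2$.
This expression vanishes when $\eta_x=0$, so summing it over $\zeta\in\Omega^{N-1}$ is the same as summing over $\eta\in\Omega^N$. The third term is the same with $x$ and $y$ exchanged.
\end{proof}

\begin{lemma}\label{potential}
For all $j,k\in\N$,
\[
v_c(j,k)\geq\epsilon\left(\sqrt j-\sqrt k\right)^2-C,\qquad v_\id(j,k)\leq\left(\sqrt j-\sqrt k\right)^2 .
\]
\end{lemma}

\begin{proof}
The second bound holds because $\sqrt{j(k+1)}$ and $\sqrt{k(j+1)}$ are both at least $\sqrt{jk}$. For the first one, let
\[
u=\sqrt{c(j)},\quad w=\sqrt{c(k)},\quad p=\sqrt{c(j+1)}-u,\quad q=\sqrt{c(k+1)}-w .
\]
By (LG), $|p|\,(\sqrt{c(j+1)}+u)\leq a_1$. Hence $p^2\leq a_1$ and $u|p|\leq a_1$, and in the same way $q^2\leq a_1$ and $w|q|\leq a_1$. It follows that
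\[
v_c(j,k)=(u-w)^2-(u-w)(q-p)-up-wq\geq\tfrac12(u-w)^2-4a_1 .
\]
On the other hand, \eqref{sep} gives $|j-k|\leq k_0+\frac{k_0}{a_2}|u^2-w^2|$, and \eqref{lin} gives $u+w\leq\sqrt A\,(\sqrt j+\sqrt k)$. For $j\neq k$ we divide the former inequality by $\sqrt j+\sqrt k\geq1$ and find
\[
\left|\sqrt j-\sqrt k\right|\leq k_0+\frac{k_0\sqrt A}{a_2}\,|u-w| ,
\]
which is also true for $j=k$. The last two displays prove the claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{forms}]
The same function $\psi=f\sqrt\nu=g\sqrt\mu$ represents both $f$ and $g$. We apply Lemma \ref{ground} once with the rates $c$ and once with the rates $\id$. Since $K_c\geq A^{-1}K_\id$ by \eqref{lin}, Lemma \ref{potential} gives
\begin{align*}
\EE_\nu(f,f)&\geq\epsilon\left(K_\id(\psi)+\nu[f^2W]\right)-C\nu[f^2],\\
\EE_\mu(g,g)&\leq K_\id(\psi)+\nu[f^2W].
\end{align*}
These two inequalities imply \eqref{key}.
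\end{proof}

\section{Comparison of the measures: proof of Proposition~\ref{density}}

\begin{proof}[Proof of Proposition \ref{density}]
Let $U:=\log(\mu/\nu)$, $m:=\lceil\rho\rceil\geq1$, and $r(j):=\log(c(j)/j)$ for $j\geq1$. The logarithm is $A$-Lipschitz on $[A^{-1},+\infty)$, so by \eqref{lin} and (LG)
\[
|r(j)-r(m)|\leq A\left|\frac{c(j)}j-\frac{c(m)}m\right|
=\frac Am\left|\frac{c(j)}j\,(m-j)+c(j)-c(m)\right|\leq C\,\frac{|j-m|}m .
\]
Consequently the function $G(k):=\sum_{j=1}^k(r(j)-r(m))$ satisfies $|G(k)-G(m)|\leq C(k-m)^2/m$ for every $k\in\N$.

Up to an additive constant, $U(\eta)$ equals $\sum_x\sum_{j=1}^{\eta_x}r(j)$. As $\sum_x\eta_x=N$ is fixed, there is a number $b$, depending on $N$ but not on $\eta$, such that $U(\eta)=b+\sum_x(G(\eta_x)-G(m))$. By \eqref{dev}, $(\eta_x-m)^2/m\leq2+8n^2W(\eta)$, and so
\begin{equation}\label{Ub}
|U-b|\leq C\,(1+W).
\end{equation}
It remains to bound $b$ from above. Jensen's inequality gives $\nu[U]\leq\log\nu[\mu/\nu]=0$, and \eqref{key} with $f\equiv1$ gives $\nu[W]\leq C_1$. Integrating \eqref{Ub} with respect to $\nu$, we get $b\leq C(1+C_1)$. Inserting this in \eqref{Ub} completes the proof.
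\end{proof}

\section{Poincar\'e inequality: proof of Proposition~\ref{poincare}}

The estimate \eqref{key} confines the problem to a cube with side of order $\sqrt N$, on which $\nu$ is comparable to a constant.

\begin{proof}[Proof of Proposition \ref{poincare}]
Set $R:=\sqrt{8n^3C_1}$ and $N_0:=(4nR)^2$. If $N<N_0$, then $|\Omega^N|\leq C$, and by \eqref{lin} every possible jump has $c(\eta_x)\nu(\eta)\geq1/C$. Joining two configurations by a self-avoiding path of jumps, we get $(f(\eta)-f(\eta'))^2\leq C\EE_\nu(f,f)$ for all $\eta,\eta'$, which is enough. Assume from now on that $N\geq N_0$.

\paragraph{Step 1: confinement.}
Let $s_x:=\eta_1+\dots+\eta_x$ and
\[
B:=\left\{\eta\in\Omega^N:\ |s_x-x\rho|\leq R\sqrt N\ \text{ for }x=1,\dots,n-1\right\}.
\]
By \eqref{dev}, $(s_x-x\rho)^2\leq4n^3NW$, so $W\geq2C_1$ outside $B$. Thus \eqref{key} gives $\nu[f^2\ind_{B^c}]\leq\frac12(\EE_\nu(f,f)+\nu[f^2])$, that is,
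\begin{equation}\label{conf}
\nu[f^2]\leq\EE_\nu(f,f)+2\nu[f^2\ind_B]\qquad\text{for every }f.
\end{equation}

\paragraph{Step 2: the measure on $B$.}
Take any integers $s_1,\dots,s_{n-1}$ with $|s_x-x\rho|\leq R\sqrt N$, and set $s_0=0$, $s_n=N$. Since $N\geq N_0$, the numbers $\eta_x=s_x-s_{x-1}$ satisfy
\begin{equation}\label{bulk}
|\eta_x-\rho|\leq2R\sqrt N\leq\rho/2 .
\end{equation}
In particular they are positive and form a configuration. Hence, in the coordinates $s_x$, the set $B$ is a product of $n-1$ nonempty intervals of integers, each with at most $3R\sqrt N$ points. An edge of this grid changes one $s_x$ by $\pm1$, so it is a jump of one particle across the bond $\{x,x+1\}$.

Let $\eta$ and $\eta'=\eta-\delta^x+\delta^y$ be the ends of an edge of $B$. By \eqref{db}, (LG), \eqref{lin} and \eqref{bulk},
\[
\frac{\nu(\eta')}{\nu(\eta)}=\frac{c(\eta_x)}{c(\eta'_y)}\leq1+\frac{4a_1R\sqrt N}{\rho/(2A)}\leq1+\frac C{\sqrt N}.
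\]
Any two points of $B$ are joined by at most $2nR\sqrt N$ edges of $B$. Therefore
\begin{equation}\label{flat}
\max_B\nu\leq C\min_B\nu .
\end{equation}

\paragraph{Conclusion.}
Let $\bar f$ be the arithmetic mean of $f$ over $B$, and let $D(f)$ be the sum of $(f(\eta)-f(\eta'))^2$ over the edges $\{\eta,\eta'\}$ of $B$. Tensorizing \eqref{interval}, we get $\sum_{\eta\in B}(f(\eta)-\bar f)^2\leq9R^2N\,D(f)$. By \eqref{bulk} and \eqref{lin}, all rates $c(\eta_x)$ with $\eta\in B$ are at least $N/(2An)$, so $\EE_\nu(f,f)\geq\frac N{2An}(\min_B\nu)\,D(f)$. Using \eqref{flat},
\[
\nu\left[(f-\bar f)^2\ind_B\right]\leq9R^2N\,\Big(\max_B\nu\Big)\,D(f)\leq C\,\EE_\nu(f,f).
\]
Finally, \eqref{conf} applied to $f-\bar f$ gives $\nu[f,f]\leq\nu[(f-\bar f)^2]\leq C\,\EE_\nu(f,f)$.
\end{proof}

\end{document}
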